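\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\ct}{\mathbin{\raisebox{0.5ex}{$\centerdot$}}}
\newcommand{\red}{\leadsto^{*}}
\newcommand{\chain}{\leadsto^{s*}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\LC}{\mathfrak{L}}
\newcommand{\squot}{A/{\leadsto}}
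\newcommand{\quot}{A\sslash{\leadsto}}

\title[Coherence without Ordering Cycles]{Coherence without Ordering Cycles:\\
A Short Proof of Noetherian Cycle Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a locally confluent and Noetherian graph, and a property of its cycles which survives merging and rotating.
Kraus and von Raumer showed that the property holds for all cycles once it holds for the empty cycles and for the local confluence diagrams.
Their proof constructs a well-founded order on cycles.
We give a proof of half a page which only uses induction on vertices and on the length of a chain.
It needs no auxiliary order, no normal forms, and neither Newman's Lemma nor a Church--Rosser theorem.

The proof is constructive and covers arbitrary types, proof-relevant relations, and proof-relevant properties.
We also deduce the application for which the principle was designed, the description of maps from set-quotients into $1$-types in homotopy type theory.
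\end{abstract}

\maketitle

\section{Introduction}

In \emph{homotopy type theory}~\cite{hott}, a relation $\leadsto$ on a type $A$ has a \emph{set-quotient} $\squot$.
To map this quotient into a set, one gives a function on $A$ and an equality for each step of the relation.
To map it into a $1$-type, one must also show that these equalities compose to $\refl$ around every \emph{cycle}, that is, around every closed zig-zag of steps.

Kraus and von Raumer~\cite{KvR20} made this condition tractable for Noetherian and locally confluent relations.
Their main theorem, \emph{Noetherian cycle induction}, concerns a type family $Q$ over cycles which is stable under merging and rotating.
It says that $Q$ is inhabited everywhere if it is inhabited at the empty cycles and at the local confluence diagrams.
An essential feature of the theorem is that nothing is assumed to be decidable.

\begin{example}[free group]\label{ex:fg}
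Let $A$ be the type of words in letters $m$ and $m^{-1}$, with $m$ ranging over a set $M$, and let a step delete two adjacent inverse letters.
This relation is Noetherian and locally confluent.
The word $m\,n^{-1}$ admits a step exactly if $m=n$.
Computing normal forms would therefore decide equality in $M$.
\end{example}

The proof in \cite{KvR20} makes cycles smaller and smaller.
To this end, it extends the relation to lists, in the manner of the multiset order, and shows by a nested induction that the extension is well-founded.
It then makes the extension invariant under rotation, transfers it to cycles, takes transitive closures, and finds in every non-empty cycle a peak whose removal decreases the cycle.
The journal version~\cite{KvR22} recasts the argument as the construction of a homotopy basis and still relies on the order on lists.
The induction principle derived there has further hypotheses, among them that $Q$ is closed under inverting cycles.

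The classical form of the result goes back to Newman~\cite{newman} and to Squier, Otto, and Kobayashi~\cite{SOK}.
Its usual proof establishes a coherent version of Newman's Lemma, extends it to zig-zags, and concludes at a normal form.
We refer to Guiraud and Malbos~\cite[Sec.~4.3]{GM}, and to \cite{polygraphs,CGMS,MMS} for recent accounts of these steps.
That proof does not give the theorem of \cite{KvR20} as it stands.
Normal forms are not available (Example~\ref{ex:fg}; see also \cite{AP}), and the proof calculates in a groupoid of zig-zags, which stability of $Q$ does not provide (Remark~\ref{rem:no-groupoid}).

The proof in this paper rests on one definition.
Fix a base point $o$, and call a zig-zag starting at $o$ \emph{good} if $Q$ holds for every cycle obtained by continuing it back to $o$ \emph{with forward steps only}.
Goodness makes sense for zig-zags that are not closed, so we can prove it one segment at a time.
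Appending a forward step preserves it by definition, and appending a backward step preserves it by local confluence and Noetherian induction.
A good cycle satisfies $Q$, since it can be continued with no steps at all.

Two ingredients are borrowed.
The argument for backward steps has the recursion pattern of Huet's proof of Newman's Lemma~\cite{huet}, and an induction on the base point of a cycle is also used in \cite{KvR22}.
Our contribution is the predicate that joins them.
With it, there is no measure to decrease, no common reduct to construct, and no calculus of $2$-cells to set up.

\paragraph*{Outline of the paper.}
Section~\ref{sec:prelims} contains the definitions and Section~\ref{sec:main} the complete proof.
In Section~\ref{sec:apps}, we deduce the elimination principle for set-quotients.
Section~\ref{sec:wb} shows that the proof also works under the weaker confluence assumption of \cite{KvR22}, and Section~\ref{sec:concl} compares it with the earlier proofs.

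\paragraph*{Formalisation.}
Unlike those of \cite{KvR20,KvR22}, the proofs below have not been checked in a proof assistant.

\section{Preliminaries}\label{sec:prelims}

\subsection{Setting}

We use the notation of \cite{hott}.
Outside of Section~\ref{sec:apps}, intensional Martin-L\"of type theory with inductive families is sufficient.
Throughout, $A:\UU$ is a type and $(\leadsto):A\to A\to\UU$ is a type family, with no assumptions on truncation levels.
We say that a type \emph{holds} if we have an element of it.
The notions defined in this section are those of \cite{KvR20}.

\subsection{Chains and Cycles}

An element $s:a\leadsto b$ is a \emph{step} with \emph{source} $a$, and it makes $b$ a \emph{successor} of $a$.
It gives rise to a \emph{forward segment} $s$ from $a$ to $b$ and a \emph{backward segment} $s^{-1}$ from $b$ to $a$.

\begin{definition}[chains, reductions, cycles]
A \emph{chain} $\alpha:a\chain b$ is a finite sequence of consecutive segments leading from $a$ to $b$.
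A \emph{reduction} $p:a\red b$ is such a sequence of forward segments, and we regard it as a chain.
The type of \emph{cycles} is $\Cyc\defeq\Sigma(a:A).(a\chain a)$, and the first component of a cycle is its \emph{base point}.
\end{definition}

Formally, $\red$ and $\chain$ are the usual inductive families.
We write $\epsilon_a$ for the trivial chain at $a$, $\alpha\beta$ for $\alpha$ followed by $\beta$, and $\alpha^{-1}$ for the reversed chain.
Concatenation is associative and unital, and we have $(\alpha\beta)^{-1}=\beta^{-1}\alpha^{-1}$ and $(\alpha^{-1})^{-1}=\alpha$.
Transport along these equalities is left implicit.
Segments do not cancel: the chain $ss^{-1}$ has length two.

As with lists, a chain or reduction is either \emph{empty} (of length zero), or we can split off a segment at whichever end we like.
The empty chains from $a$ to $b$ are the transports of $\epsilon_a$ along equalities $a=b$.
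If $b$ is a variable, path induction thus lets us assume that an empty chain is $\epsilon_a$.
An empty \emph{cycle} corresponds to a loop $a=a$, so it equals $\epsilon_a$ if $A$ is a set, but not in general.

\subsection{Confluence and Well-Foundedness}

\begin{definition}[Noetherian]
The relation $\leadsto$ is \emph{Noetherian} if every point is accessible, where accessibility is generated inductively by the rule that a point is accessible if all its successors are.
This gives \emph{Noetherian induction}: when constructing an element of $P(a)$ for every $a:A$, we may assume $\Pi(b:A).(a\leadsto b)\to P(b)$.
\end{definition}

\begin{definition}[local confluence]
A \emph{span} with \emph{apex} $y$ is a pair of steps $s:y\leadsto b$ and $t:y\leadsto c$, viewed as the chain $\kappa\defeq s^{-1}t$.
The relation is \emph{locally confluent} if we are given, for each span, a point $d$ and reductions $u:b\red d$ and $v:c\red d$.
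The \emph{confluence cycle} of the span is
\[
  \LC(\kappa)\defeq(s^{-1}t)(uv^{-1})^{-1}.
\]
\end{definition}

\section{Families over Cycles}\label{sec:main}

\begin{definition}[stability, \cite{KvR20}]
A family $Q:\Cyc\to\UU$ is \emph{stable under rotating} if we have
\[
  Q(e\alpha)\to Q(\alpha e)
\]
for every cycle $e\alpha$ with first segment $e$.
It is \emph{stable under merging} if we have
\[
  Q(\alpha\beta^{-1})\to Q(\beta\gamma^{-1})\to Q(\alpha\gamma^{-1})
\]
for all parallel chains $\alpha,\beta,\gamma:a\chain b$.
\end{definition}

Stability lets us move the base point of a cycle and exchange a part of it.

\begin{lemma}\label{lem:replace}
Let $Q$ be stable under merging and rotating.
\begin{enumerate}[(a)]
\item For every cycle of the form $\alpha\beta$, we have $Q(\alpha\beta)\to Q(\beta\alpha)$.
\item Let $\kappa$ and $\delta$ be parallel chains with $Q(\kappa\delta^{-1})$.
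For every cycle of the form $\alpha\delta\beta$, we have $Q(\alpha\delta\beta)\to Q(\alpha\kappa\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), rotate once for each segment of $\alpha$.
For (b), compose
\[
  Q(\alpha\delta\beta)\to Q(\delta\beta\alpha)\to Q(\kappa\beta\alpha)\to Q(\alpha\kappa\beta).
\]
The outer maps are given by (a).
The middle one is merging for the three parallel chains $\kappa$, $\delta$, and $(\beta\alpha)^{-1}$.
\end{proof}

\begin{theorem}[{Noetherian cycle induction, \cite[Sec.~6]{KvR20}}]\label{thm:main}
Suppose that $\leadsto$ is Noetherian and locally confluent, and that $Q:\Cyc\to\UU$ is stable under merging and rotating.
If $Q$ holds for all empty cycles and all confluence cycles, then we have
\[
  \Pi(\gamma:\Cyc).\,Q(\gamma).
\]
If $A$ is a set, then $\Pi(a:A).Q(\epsilon_a)$ suffices as the assumption on empty cycles.
\end{theorem}
\begin{proof}
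We use Noetherian induction on the base point $o$ of the cycle.
The induction hypothesis gives $Q$ for all cycles based at a successor of $o$.
By Lemma~\ref{lem:replace}(a),
\begin{equation}\label{eq:star}\tag{$*$}
  \text{$Q$ holds for every cycle that passes through a successor of $o$.}
\end{equation}
Call a chain $\beta:o\chain x$ \emph{good} if we have
\[
  \Pi(p:x\red o).\,Q(\beta p).
\]
We show three closure properties.
\begin{enumerate}[(1),leftmargin=*,itemsep=1ex,topsep=1ex]
\item \emph{The chain $\epsilon_o$ is good.}

A reduction $o\red o$ is an empty cycle, or its first step leads to a successor of $o$.
It satisfies $Q$ by assumption or by \eqref{eq:star}, respectively.

\item \emph{If $\beta:o\chain x$ is good and $u:x\red y$, then $\beta u$ is good.}

For every reduction $p:y\red o$, the chain $up$ is a reduction as well.

\item \emph{If $\beta:o\chain x$ is good and $q:y\red x$, then $\beta q^{-1}$ is good.}

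We prove this for all $x$, $\beta$, $q$ by Noetherian induction on $y$.
If $q$ is empty, there is nothing to do.
Otherwise $q=sq'$ with $s:y\leadsto b$, and the chain $\alpha\defeq\beta q'^{-1}$ is good by the induction hypothesis at $b$.
Given $p:y\red o$, we have to show $Q(\alpha s^{-1}p)$.

If $p$ is empty, then $y=o$.
Hence $b$ is a successor of $o$, and \eqref{eq:star} applies.

Otherwise $p=tp'$ with $t:y\leadsto c$.
Local confluence for the span $s^{-1}t$ gives $u:b\red d$ and $v:c\red d$, as in Figure~\ref{fig:step}.
The chain $\alpha u$ is good by (2), so $\alpha uv^{-1}$ is good by the induction hypothesis at $c$.
In particular, we have $Q(\alpha\,uv^{-1}p')$.
Since $Q$ holds for the confluence cycle, Lemma~\ref{lem:replace}(b) turns this into $Q(\alpha\,s^{-1}t\,p')$, as required.
\end{enumerate}
By (1)--(3) and induction on the length, every chain starting at $o$ is good.
For a cycle $\gamma$ based at $o$, the choice $p\defeq\epsilon_o$ gives $Q(\gamma)$.

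If $A$ is a set, every empty cycle equals some $\epsilon_a$, which gives the last claim.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.6cm,y=-1.05cm]
  \tikzset{arrow/.style={-latex}}
  \node (Y) at (0,0) {$y$};
  \node (B) at (-1.2,1) {$b$};
  \node (C) at (1.2,1) {$c$};
  \node (D) at (0,2) {$d$};
  \node (O) at (0,3.3) {$o$};
  \node at (0,1) {\small $\LC(s^{-1}t)$};
  \draw[arrow] (Y) to node[above left] {$s$} (B);
  \draw[arrow] (Y) to node[above right] {$t$} (C);
  \draw[arrow] (B) to node[below left] {$u$} (D);
  \draw[arrow] (C) to node[below right] {$v$} (D);
  \draw[arrow,dashed] (O) to[bend left=35] node[below left] {$\alpha$} (B);
  \draw[arrow] (C) to[bend left=35] node[below right] {$p'$} (O);
\end{tikzpicture}
\caption{The last case of (3).
Solid arrows are steps or reductions, and the dashed arrow is a good chain.
The lower cycle satisfies $Q$ because $\alpha uv^{-1}$ is good.
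Merging it with the confluence cycle gives the outer cycle.}
\label{fig:step}
\end{figure}

\begin{remark}[normal forms]
If $o$ is a normal form, then \eqref{eq:star} holds vacuously.
The outer induction thus lets us treat an arbitrary point as if it were a normal form: whenever we meet a step out of $o$, we obtain the goal in place of a contradiction.
This is in the spirit of Friedman's $A$-translation~\cite{friedman}.
We never ask whether a point \emph{has} a successor.
The only case distinctions are on the shape of a chain that is already given.
\end{remark}

\begin{remark}[inverses]\label{rem:no-groupoid}
Stability alone does not make $Q(\alpha\beta^{-1})$ an equivalence relation on parallel chains.
For the graph with two parallel steps $s,t:a\leadsto b$, let $Q(\gamma)$ say that $s$ occurs in $\gamma$ at least as often as $s^{-1}$.
This family is stable under merging and rotating, and it holds for $st^{-1}$ but not for $ts^{-1}$.
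It therefore matters that the proof above neither inverts a cycle satisfying $Q$ nor cancels a segment.
\end{remark}

\section{Application to Set-Quotients}\label{sec:apps}

For completeness, we derive the elimination principle of \cite{KvR20} from Theorem~\ref{thm:main}.
The derivation is a condensed form of theirs, and we do not claim it as new.
It uses one external result, which does not involve rewriting.

\begin{theorem}[Capriotti, Kraus, Vezzosi~\cite{CKV}]\label{thm:ckv}
For a type $C$ and a $1$-type $X$, precomposition with $C\to\lVert C\rVert_0$ induces an equivalence between $\lVert C\rVert_0\to X$ and $\Sigma(g:C\to X).K(g)$, where
\[
  K(g)\defeq\Pi(z:C).\,\Pi(r:z=z).\,\ap_g(r)=\refl.
\]
\end{theorem}

The \emph{coequaliser} $\quot$ is the higher inductive type with points $\iota(a)$ for $a:A$ and paths $\glue(s):\iota(a)=\iota(b)$ for $s:a\leadsto b$.
The \emph{set-quotient} $\squot$ has a further constructor which makes it a set.
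Given $f:A\to X$, an assignment $h$ of equalities $f(a)=f(b)$ to steps $a\leadsto b$ extends to chains by composing and inverting equalities.
This extension $h^{s*}$ preserves concatenation and inverses.

\begin{theorem}[{\cite[Sec.~7]{KvR20}}]\label{thm:quot}
Suppose that $\leadsto$ is Noetherian and locally confluent, and that $X$ is a $1$-type.
Then $(\squot)\to X$ is equivalent to the type of tuples $(f,h,d_1,d_2)$ with
\begin{align*}
  f&:A\to X,\\
  h&:\Pi\{a,b:A\}.\,(a\leadsto b)\to f(a)=f(b),\\
  d_1&:\Pi\{a:A\}.\,\Pi(r:a=a).\,\ap_f(r)=\refl,\\
  d_2&:\Pi(\kappa\text{ a span}).\,h^{s*}(\LC(\kappa))=\refl.
\end{align*}
If $A$ is a set, the component $d_1$ can be omitted.
\end{theorem}
\begin{proof}
Write $C\defeq\quot$.
The sets $\squot$ and $\lVert C\rVert_0$ have the same universal property among sets, so they are equivalent.
By Theorem~\ref{thm:ckv}, the function type in question is therefore equivalent to $\Sigma(g:C\to X).K(g)$.
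By the universal property of $C$, maps $g$ correspond to pairs $(f,h)$ via $f\defeq g\circ\iota$ and $h\defeq\ap_g\circ\glue$.
Since $X$ is a $1$-type, $K(g)$ and the types of $d_1$ and $d_2$ are propositions.
It remains to show that $K(g)$ holds exactly if we have $d_1$ and $d_2$.
We have $\ap_f(r)=\ap_g(\ap_\iota(r))$ and, by induction on the chain $\alpha$,
\begin{equation}\label{eq:ap}
  h^{s*}(\alpha)=\ap_g(\glue^{s*}(\alpha)).
\end{equation}
Hence $K(g)$ gives $d_1$ and $d_2$.

Conversely, assume $d_1$ and $d_2$, and put $Q(\gamma)\defeq(h^{s*}(\gamma)=\refl)$.
Under $h^{s*}$, rotating becomes conjugation and merging becomes composition, so $Q$ is stable under both.
By path induction, $h^{s*}$ sends the empty chain belonging to $r:a=b$ to $\ap_f(r)$.
Thus $d_1$ gives $Q$ for the empty cycles, while $d_2$ gives it for the confluence cycles.
By Theorem~\ref{thm:main}, $Q$ holds for all cycles.

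To pass from cycles to loops in $C$, we use a standard encode-decode argument (cf.~\cite{KvR19}).
Fix $a:A$.
For $z:C$ and $r:\iota(a)=z$, we define a proposition $S(z,r)$ by induction on $z$, starting from
\[
  S(\iota(b),r)\defeq\bigl\lVert\Sigma(\alpha:a\chain b).\,\glue^{s*}(\alpha)=r\bigr\rVert_{-1}.
\]
By univalence and function extensionality, the case of a step $s:b\leadsto c$ asks for implications in both directions between $S(\iota(b),r)$ and $S(\iota(c),r\ct\glue(s))$.
We get them by appending $s$ or $s^{-1}$ to $\alpha$.
The chain $\epsilon_a$ proves $S(\iota(a),\refl)$, so $S$ holds everywhere by path induction.
Every loop at $\iota(a)$ is thus merely of the form $\glue^{s*}(\gamma)$, and $\ap_g$ sends it to $\refl$ by \eqref{eq:ap} and $Q(\gamma)$.
This gives $K(g)$, since a family of propositions over $C$ holds everywhere if it holds at all points $\iota(a)$.

Finally, if $A$ is a set, the type of $d_1$ is an inhabited proposition.
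\end{proof}

\section{On a Weaker Form of Confluence}\label{sec:wb}

Following Winkler and Buchberger~\cite{WB}, the journal version~\cite{KvR22} allows a span to be closed by any chain that stays below its apex.
The same predicate handles this case.
In this section, we replace the assumptions on $\leadsto$ by the following two:
\begin{itemize}
\item There is a Noetherian relation $>$ on $A$ such that $a\leadsto b$ implies $a>b$.
\item Each span $\kappa$ with apex $y$ comes with a parallel chain $\delta_\kappa$ such that $y>z$ for every vertex $z$ of $\delta_\kappa$.
\end{itemize}

\begin{theorem}\label{thm:wb}
Let $Q:\Cyc\to\UU$ be stable under merging and rotating.
If $Q$ holds for all empty cycles and all cycles $\kappa\delta_\kappa^{-1}$, then it holds for all cycles.
\end{theorem}
\begin{proof}
We follow the proof of Theorem~\ref{thm:main}, with induction along $>$.
Only (3) changes, and it is enough to prove it for a single step: if $\alpha:o\chain b$ is good and $s:y\leadsto b$, then $\alpha s^{-1}$ is good.

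We use induction on $y$.
Let $p:y\red o$.
If $p$ is empty, \eqref{eq:star} applies as before.
Otherwise $p=tp'$, and we put $\kappa\defeq s^{-1}t$.
Append the segments of $\delta_\kappa$ to $\alpha$ one at a time.
Forward segments preserve goodness by (2).
Backward segments do so by the induction hypothesis, because the source of the underlying step is a vertex of $\delta_\kappa$.
Hence we have $Q(\alpha\delta_\kappa p')$, and Lemma~\ref{lem:replace}(b) gives $Q(\alpha\kappa p')$.
\end{proof}

This yields the statement about homotopy bases in its familiar form.

\begin{corollary}[cf.~\cite{SOK,KvR22}]
Let $\approx$ be a reflexive, symmetric, and transitive relation on parallel chains which is compatible with concatenation.
Assume $ee^{-1}\approx\epsilon$ for all segments $e$, $\gamma\approx\epsilon$ for all empty cycles $\gamma$, and $\kappa\approx\delta_\kappa$ for all spans $\kappa$.
Then $\alpha\approx\beta$ for all parallel chains $\alpha$ and $\beta$.
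\end{corollary}
\begin{proof}
By induction on the length, we have $\alpha\alpha^{-1}\approx\epsilon$ for every chain $\alpha$.
The family $Q(\gamma)\defeq(\gamma\approx\epsilon)$ is stable under rotating since $\alpha e\approx e^{-1}(e\alpha)e$, and under merging since $\alpha\gamma^{-1}\approx(\alpha\beta^{-1})(\beta\gamma^{-1})$.
Moreover, $\kappa\delta_\kappa^{-1}\approx\delta_\kappa\delta_\kappa^{-1}\approx\epsilon$.
Theorem~\ref{thm:wb} applies and gives $\alpha\approx(\alpha\beta^{-1})\beta\approx\beta$.
\end{proof}

\section{Final Remarks}\label{sec:concl}

The proof of Theorem~\ref{thm:main} consists of two inductions along the given relation and one on the length of a chain.
It replaces all of \cite[Sec.~5]{KvR20}, together with the lemmas on accessibility and transitive closures used there.
One by-product of that development is lost: it shows that removing peaks terminates in whatever order they are removed, which the induction principle does not need.

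The classical proof has three inductions as well: one to reach a normal form, one for the coherent Newman Lemma, and one to treat zig-zags.
Each of them constructs reductions, and the last two also construct $2$-cells, which are then combined with the groupoid laws.
Here, the first induction only supplies \eqref{eq:star}, and the other two only propagate goodness.
These intermediate constructions disappear, and with them the need for decidability and for inverses.

Kraus and von Raumer used Theorem~\ref{thm:quot} to show that a pushout of $1$-types over a set has trivial second homotopy groups.
W\"arn~\cite{warn} has since proved by a different method that such a pushout is a $1$-type.
We have not addressed their question about a version of Theorem~\ref{thm:quot} for $2$-types.
As the proof above never searches a cycle for a peak, it may be a convenient starting point for that problem.

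\end{document}
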